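\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{assumptions}[thm]{\bf Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Sharp Wasserstein contraction for nonlinear diffusion]{The exact range of Wasserstein contractivity for porous medium and fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
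In dimension $d\ge2$ the porous medium equation contracts the Wasserstein distance $W_2$, while V\'azquez showed that it does not contract $W_p$ for large $p$. We settle the remaining cases, for slow and fast diffusion alike. For $m\neq1$ in the mass-preserving range, $\partial_tn=\Delta n^m$ contracts $W_p$ if and only if $1<p<\infty$ and
$(d-1)(m-1)^2p^2\le 4m(p-1)\big(1+(d-1)(m-1)\big)$.
Outside this range, contraction already fails for radial data. We also obtain necessary and sufficient conditions for general convex costs and for a weighted version of $W_\infty$. On a closed weighted manifold, contraction in $W_p$ is equivalent to a curvature-dimension condition with an explicit dimension $N(m,p)$. The proofs rest on a Bernstein-type computation for the adjoint linearized equation.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines which Wasserstein distances are contracted by the equation
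\begin{equation}\label{eq:pme}
\partial_t n=\Delta n^m\quad\text{in }(0,\infty)\times\R^d,\qquad d\ge2 .
\end{equation}
We write $\gamma:=m-1$ and assume $\gamma>-2/d$, $\gamma\ne0$. Then \eqref{eq:pme} generates a semigroup $S_t$ on the set $\cP$ of probability densities. For $1\le p\le\infty$, let $W_p(n^0,n^1)\in[0,\infty]$ be the infimum of $\|y-x\|_{L^p(\pi)}$ over all couplings $\pi$ of $n^0$ and $n^1$. We say that the equation \emph{contracts} $W_p$ if
\[
W_p(S_tn^0,S_tn^1)\le W_p(n^0,n^1)\qquad\text{for all }n^0,n^1\in\cP,\ t>0,
\]
and we use the same word for other distances and costs. Our tool is the weighted gradient quantity
\begin{equation}\label{quantity}
u(t):=\int_{\R^d} n(t,x)^a\,|\nabla\varphi(t,x)|^q\,dx ,
\end{equation}
in which $a$ and $q$ are free parameters and $\varphi$ solves the backward equation
\begin{equation}\label{eq:adjoint}
\partial_t\varphi+m\,n^{\gamma}\Delta\varphi=0 .
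\end{equation}
The distance $W_p$ corresponds to $a=1$ and $q=p/(p-1)$.

\subsection{Historical remarks and earlier results}\mbox{}

\smallskip\noindent
\textbf{The quadratic distance.}
Otto \cite{Ot01} identified \eqref{eq:pme} as a gradient flow for $W_2$. It contracts $W_2$ under McCann's condition $\gamma\ge-1/d$, see \cite{McC,Ot01,CMV}. Bolley and Carrillo \cite{BC} proved that this condition is necessary. Eulerian proofs of the contraction were given in \cite{OW,DaSa}, and its relation to curvature-dimension bounds was developed in \cite{St,OT,AMS}.

\smallskip\noindent
\textbf{Other exponents.}
The heat equation contracts every $W_p$, as well as much more general costs \cite{vRS,NPS}. In one space dimension the porous medium equation also contracts every $W_p$ \cite{CGT,V05}. For $d\ge2$ and $m>1$, V\'azquez \cite{V05} used the focusing solutions of Aronson and Graveleau \cite{AG} to show that contraction fails for $p=\infty$ and for large finite $p$; see also \cite{V}. His threshold depends on the anomalous exponent of these solutions, which is not explicit. This left open the problem of finding the exponents $p$ for which contraction holds. To our knowledge, for $d\ge2$ and $m\ne1$ it had not been proved for any $p\ne2$.

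\smallskip\noindent
\textbf{The Bernstein technique.}
Let $P=\mathrm{sign}(\gamma)n^\gamma$ be the pressure. Extending an estimate of B\'enilan \cite{Be}, David and Santambrogio \cite{DS} proved decay estimates for $\max_x|P|^b|\nabla P|^2$, with $b$ treated as a parameter. They split the Hessian into its entry in the direction of the gradient and its transversal trace, and then complete a square. The resulting coefficient has the good sign exactly when
\begin{equation}\label{eq:DS}
(d-1)\gamma^2\le\gamma b\,(2-\gamma b).
\end{equation}
Lipschitz bounds for a non-explicit power of $n$ are available for all exponents, see \cite{SY} and the references therein. All these estimates concern a single solution.

\smallskip\noindent
\textbf{Our contribution compared to these results.}
We use the free exponents and the Hessian splitting of \cite{DS} to compare two solutions, by applying them to \eqref{quantity}. For $a=1$, the derivative $u'(t)$ is the integral of $n^m$ against a quadratic form in $D^2\varphi$ which does not involve $n$. Since $n$ and $\varphi$ can be chosen independently, positivity of this form is necessary for contraction as well as sufficient. For $q=1$ the same computation gives back \eqref{eq:DS}, which turns out to be the exact contraction range of a weighted $W_\infty$ distance.

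Three other ingredients are borrowed. Evolving a whole curve of initial data is the idea of Otto and Westdickenberg \cite{OW}. The backward equation \eqref{eq:adjoint} was used for $a=1$, $q=2$ by Ambrosio, Mondino and Savar\'e \cite{AMS}. The passage from gradient bounds to transport bounds through the Hopf--Lax formula follows Kuwada \cite{Ku}. We also note that conditions of a similar algebraic form describe the $L^p$-dissipativity of the Lam\'e system \cite{CM}.

\subsection{Preliminaries and assumptions}\mbox{}

\smallskip\noindent
\textbf{The semigroup.}
We use the following classical facts \cite{V,V06,LSU}. The map $S_t:\cP\to\cP$ is an $L^1$-contraction and does not increase the $L^\infty$-norm. The curve $t\mapsto S_tn_0$ is continuous from $[0,\infty)$ to $L^1$ and solves \eqref{eq:pme} in the sense of distributions.

Let $\varepsilon>0$, and let $n_0\in\cP$ be smooth, with all derivatives bounded and integrable. We call the solution $n$ with datum $\varepsilon+n_0$ a \emph{regular solution}. It satisfies $n\ge\varepsilon$, and $n-\varepsilon$ and all its derivatives are bounded and integrable, locally uniformly in time. It decreases to $S_tn_0$ as $\varepsilon\downarrow0$. Given $\varphi(T)\in C_c^\infty(\R^d)$, equation \eqref{eq:adjoint} has a smooth solution on $[0,T]$ which decays rapidly in $x$, together with its derivatives.

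If the datum depends smoothly on a parameter $s$, so does the regular solution $n^s$. Then $w=\partial_sn^s$ solves $\partial_tw=\Delta(m(n^s)^\gamma w)$. Hence, if $\varphi$ solves \eqref{eq:adjoint} with $n=n^s$,
\begin{equation}\label{eq:pairing}
\int\varphi(T)\,\partial_sn^s(T)=\int\varphi(0)\,\partial_sn^s(0).
\end{equation}

\smallskip\noindent
\textbf{Scaling.}
Set $\alpha:=1/(2+d\gamma)$. For $\ell>0$ the transformation
\begin{equation}\label{eq:scaling}
n(t,x)\longmapsto \ell^d\,n(\ell^{1/\alpha}t,\ell x)
\end{equation}
preserves solutions and their mass. It fixes the Barenblatt solution $\cB$ of unit mass, and $\|S_tn_0-\cB(t)\|_{L^1}\to0$ as $t\to\infty$ for every $n_0\in\cP$ \cite{V,V06}.

\smallskip\noindent
\textbf{Transport costs.}
For a continuous function $c\ge0$ we set $\cT_c(n^0,n^1):=\inf_\pi\int c(y-x)\,d\pi$.

\begin{assumptions}\label{ass:cost}
The cost $c\in C^1(\R^d)$ is convex and superlinear, with $c\ge c(0)=0$. Away from the origin it is smooth and $D^2c>0$.
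\end{assumptions}

The Legendre transform $H:=c^*$ then has the same properties, and $D^2H(\nabla c(z))=D^2c(z)^{-1}$ for $z\ne0$. The main example is $c(z)=|z|^p/p$, $H(\xi)=|\xi|^q/q$, where $1<p<\infty$ and $q=p/(p-1)$.

For $f$ Lipschitz and compactly supported, let $Q_0f=f$ and
\[
Q_sf(y):=\inf_x\big\{f(x)+s\,c\big((y-x)/s\big)\big\}.
\]
This function is Lipschitz and compactly supported in $[0,1]\times\R^d$. It solves $\partial_sQ_sf+H(\nabla Q_sf)=0$ almost everywhere \cite[Section 3.3]{Ev}. Kantorovich duality reads
\begin{equation}\label{eq:duality}
\cT_c(n^0,n^1)=\sup_f\Big\{\int Q_1f\,n^1-\int f\,n^0\Big\},
\end{equation}
with the supremum over such $f$. Indeed, \cite[Theorem 5.10]{Vi} gives duality with bounded continuous potentials. A $c$-transform makes $f$ bounded and Lipschitz. We may then cut $f$ off, because $Q_1f(y)$ only depends on the values of $f$ within a bounded distance of $y$.

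\subsection{Main results}\mbox{}

\smallskip\noindent
\textbf{Contraction in the whole space.}
The basic estimate is the following.

\begin{proposition}\label{prop:main}
Let $c$ satisfy Assumption~\ref{ass:cost} and
\begin{equation}\label{cond:c}
\gamma^2\,\tr\big(D^2c(z)\big)\,\tr\big(D^2c(z)^{-1}\big)\le(2+d\gamma)^2\qquad\text{for all }z\ne0 .
\end{equation}
Let $n$ be a regular solution, and let $\varphi$ solve \eqref{eq:adjoint} with $\varphi(T)\in C_c^\infty(\R^d)$. Then $\int nH(\nabla\varphi)$ is nondecreasing on $[0,T]$.
\end{proposition}

\begin{thm}[Wasserstein distances]\label{thm:Wp}
Let $1\le p\le\infty$. Equation \eqref{eq:pme} contracts $W_p$ if and only if $1<p<\infty$ and
\begin{equation}\label{cond:p}
(d-1)\,\gamma^2\,\frac{p^2}{p-1}\le4\,(1+\gamma)\big(1+(d-1)\gamma\big).
\end{equation}
In every other case there are smooth, radial, compactly supported $n^0,n^1\in\cP$ such that $W_p(S_tn^0,S_tn^1)>W_p(n^0,n^1)$ for all small $t>0$.
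\end{thm}

\begin{remark}
No exponent satisfies \eqref{cond:p} if $\gamma<-1/d$. For $\gamma\ge-1/d$ the condition means $p_-\le p\le p_+$, where
\[
p_\pm=\frac2{1\mp\vartheta},\qquad \vartheta=\sqrt{\frac{1+d\gamma}{(1+\gamma)(1+(d-1)\gamma)}}\in[0,1).
\]
The endpoints are conjugate exponents. For $m=2$ they equal $8\pm4\sqrt3$ in the plane and $6\pm2\sqrt6$ in $\R^3$. The interval shrinks to $\{2\}$ as $\gamma\downarrow-1/d$ or $\gamma\to\infty$, while $p_+\sim4/((d-1)\gamma^2)$ as $\gamma\to0$. For $m>1$, contraction holds in all dimensions if and only if $|1-2/p|\le m^{-1/2}$. We do not determine for which $p$ the map $S_t$ is Lipschitz with a constant larger than one.
\end{remark}

\begin{thm}[General costs]\label{thm:cost}
Let $c$ satisfy Assumption~\ref{ass:cost}. Equation \eqref{eq:pme} contracts $\cT_c$ if and only if \eqref{cond:c} holds.
\end{thm}

\smallskip\noindent
\textbf{A weighted substitute for $W_\infty$.}
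Let $0<a<1$. We define $\sD_a(n^0,n^1)$ as the infimum of the constants $D$ for which some $L^1$-continuous curve $(n^s)_{s\in[0,1]}$ in $\cP$ joins $n^0$ to $n^1$ and satisfies
\begin{equation}\label{eq:Da}
\int\psi\,(n^{s_2}-n^{s_1})\le D\int_{s_1}^{s_2}\!\!\int (n^s)^a|\nabla\psi|\,dx\,ds
\qquad\text{for all }\psi\in C_c^\infty,\ s_1<s_2 .
\end{equation}
This is a weak form of the continuity equation with a velocity $v$ such that $n^{1-a}|v|\le D$. Thus $\sD_a$ is an $L^\infty$ version of the distances of Dolbeault, Nazaret and Savar\'e \cite{DNS}. Contraction in their quadratic versions was studied in \cite{CLSS}.

\begin{thm}[Weighted distance]\label{thm:Da}
Equation \eqref{eq:pme} contracts $\sD_a$ if and only if $(d-1)\gamma^2\le4a(1-a)$. This is condition \eqref{eq:DS} with $\gamma b=2(1-a)$.
\end{thm}

\smallskip\noindent
\textbf{Convergence to the Barenblatt profile.}

\begin{corollary}\label{cor:asym}
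Let $1<p<\infty$ satisfy \eqref{cond:p}. For $n_0\in\cP$, set $\tilde n(t,x):=t^{\alpha d}(S_tn_0)(t^\alpha x)$. Then
\[
W_p\big(\tilde n(t),\cB(1)\big)\le t^{-\alpha}\Big(\int|x|^pn_0\Big)^{1/p}\qquad\text{for all }t>0,
\]
and the factor $t^{-\alpha}$ is optimal for each $t$.
\end{corollary}

\smallskip\noindent
\textbf{Curvature and dimension.}
Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$. Given $U\in C^\infty(M)$, let $\mu=e^{-U}\mathrm{vol}$ and $L=\Delta-\nabla U\cdot\nabla$. Densities are now taken with respect to $\mu$. For $1<p<\infty$ we set
\begin{equation}\label{eq:kappa}
\kappa:=\frac{\gamma^2p^2}{4m(p-1)}-\gamma ,
\end{equation}
so that \eqref{cond:p} reads $(d-1)\kappa\le1$.

\begin{thm}[Weighted manifolds]\label{thm:mfd}
Let $m>0$ and $1<p<\infty$. The equation $\partial_tn=Ln^m$ contracts $W_p$ if and only if one of the following holds:
\begin{itemize}
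\item $(d-1)\kappa<1$ and $\Ric+D^2U\ge\dfrac{\kappa}{1-(d-1)\kappa}\,dU\otimes dU$;
\item $(d-1)\kappa=1$, $U$ is constant and $\Ric\ge0$.
\end{itemize}
\end{thm}

\begin{remark}
This is the condition $CD(0,N)$ with $N=1+1/\kappa\in(-\infty,0)\cup[d,\infty]$. It gives the known values $N=\infty$ for $m=1$ \cite{vRS} and $N=1/(1-m)$ for $p=2$ \cite{St,OT,AMS}. For a fixed $m>1$, every $N\in[d,\infty]$ is obtained for some $p$. So a single porous medium equation characterizes all the conditions $CD(0,N)$ with $N\ge d$.
\end{remark}

\smallskip\noindent
\textbf{Structure of the paper.}
Section~\ref{sec:contraction} contains the main computation, the proof of Proposition~\ref{prop:main}, and the sufficiency in Theorems~\ref{thm:Wp} and~\ref{thm:cost}. Necessity is proved in Section~\ref{sec:optimality}. Sections~\ref{sec:weighted}, \ref{sec:asym} and~\ref{sec:mfd} treat the weighted distance, large times and manifolds, respectively.

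\section{Contraction estimates}\label{sec:contraction}
Let $n$ and $\varphi$ be as in Proposition~\ref{prop:main}. For now, let $H$ be any smooth function with $H(0)=0$, and set
\[
X:=(\nabla H)(\nabla\varphi),\qquad B:=(D^2H)(\nabla\varphi),\qquad K:=D^2\varphi .
\]
The decay of $\varphi$ justifies the integrations by parts below. From \eqref{eq:pme} and \eqref{eq:adjoint},
\[
\frac{d}{dt}\int nH(\nabla\varphi)=\int n^m\Delta\big[H(\nabla\varphi)\big]+\int m\,n^\gamma\dv(nX)\,\Delta\varphi .
\]
We have $m\,n^\gamma\dv(nX)=\dv(n^mX)+\gamma\,n^m\dv X$. One more integration by parts gives
\begin{equation}\label{eq:identity}
\frac{d}{dt}\int nH(\nabla\varphi)=\int n^m\,\Gamma(\varphi),
\end{equation}
where
\begin{equation}\label{eq:Gamma}
\Gamma(\varphi):=\Delta\big[H(\nabla\varphi)\big]-X\cdot\nabla\Delta\varphi+\gamma\,\Delta\varphi\,\dv X .
\end{equation}
The third derivatives cancel, and we are left with
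\begin{equation}\label{eq:form}
\Gamma(\varphi)=\mathcal F(B,K):=\tr(BK^2)+\gamma\,\tr K\,\tr(BK).
\end{equation}
We now determine the sign of this form.

\subsection{Power costs}\label{sec:power}
Let $H(\xi)=|\xi|^q/q$, and consider a point where $\nabla\varphi\ne0$. Take an orthonormal basis whose first vector is $e=\nabla\varphi/|\nabla\varphi|$. As in \cite{DS}, we separate
\[
\lambda:=K_{11},\qquad\delta:=\sum_{i\ge2}K_{ii}.
\]
Since $B=|\nabla\varphi|^{q-2}(I+(q-2)e\otimes e)$,
\[
|\nabla\varphi|^{2-q}\,\Gamma(\varphi)=|K|^2+(q-2)|Ke|^2+\gamma(\lambda+\delta)\big((q-1)\lambda+\delta\big).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:split}
\begin{aligned}
|K|^2+(q-2)|Ke|^2&=(q-1)\lambda^2+q\sum_{j\ge2}K_{1j}^2+\sum_{i,j\ge2}K_{ij}^2\\
&\ge(q-1)\lambda^2+\frac{\delta^2}{d-1},
\end{aligned}
\end{equation}
and equality can be attained for every pair $(\lambda,\delta)$. Moreover, $q^2/(q-1)=p^2/(p-1)$. With $\kappa$ as in \eqref{eq:kappa}, we therefore have for every $h\in\R$
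\begin{equation}\label{eq:square}
(q-1)\lambda^2+\gamma(\lambda+h)\big((q-1)\lambda+h\big)=m(q-1)\Big(\lambda+\frac{\gamma q\,h}{2m(q-1)}\Big)^2-\kappa h^2 .
\end{equation}
Taking $h=\delta$ gives the sharp bound
\[
|\nabla\varphi|^{2-q}\,\Gamma(\varphi)\ge\Big(\frac1{d-1}-\kappa\Big)\delta^2 .
\]
So the form is nonnegative exactly when \eqref{cond:p} holds.

\subsection{General costs}

\begin{lemma}\label{lem:algebra}
Let $B$ be symmetric and positive definite. Then $\mathcal F(B,K)\ge0$ for all symmetric $K$ if and only if $\gamma^2\tr B\,\tr B^{-1}\le(2+d\gamma)^2$.
\end{lemma}

\begin{proof}
We may assume $B=\mathrm{diag}(b_1,\dots,b_d)$. The off-diagonal entries of $K$ only appear in $\tr(BK^2)=\sum_{i,j}b_iK_{ij}^2$, so it suffices to consider diagonal $K$. With $y_i=b_i^{1/2}K_{ii}$, $v_i=b_i^{1/2}$ and $w_i=b_i^{-1/2}$, we have
\[
\mathcal F(B,K)=|y|^2+\gamma\,(v\cdot y)(w\cdot y).
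\]
Since $d\ge2$, the extreme values of $(v\cdot y)(w\cdot y)$ on the unit sphere are $\frac12(v\cdot w\pm|v||w|)$. The minimum of $\mathcal F$ on the sphere is therefore $\frac12\big(2+d\gamma-|\gamma|\sqrt{\tr B\,\tr B^{-1}}\big)$. As $2+d\gamma>0$, the claim follows.
\end{proof}

The condition in the lemma is unchanged when $B$ is replaced by $B^{-1}$. Hence \eqref{cond:c} is equivalent to
\begin{equation}\label{eq:positive}
\mathcal F(D^2H(\xi),K)\ge0\qquad\text{for all $\xi\ne0$ and all symmetric }K .
\end{equation}
By Section~\ref{sec:power}, for $c(z)=|z|^p/p$ it is also equivalent to \eqref{cond:p}.

\subsection{Proof of Proposition~\ref{prop:main}}
It remains to deal with the singularity of $H=c^*$ at the origin. The distributional Hessian of $H$ is a nonnegative matrix-valued measure. It has no atom at $0$, because the flux of $\nabla H$ through small spheres tends to zero. Hence $D^2H\in L^1_{\rm loc}$.

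Let $\eta_\sigma$ be a standard mollifier and $H_\sigma:=H*\eta_\sigma-(H*\eta_\sigma)(0)$. The form $\mathcal F$ is linear in $B$, so $H_\sigma$ satisfies \eqref{eq:positive} at every $\xi$. By \eqref{eq:identity}, the integral $\int nH_\sigma(\nabla\varphi)$ is nondecreasing. On bounded sets $|H_\sigma(\xi)|\le C|\xi|$, uniformly in $\sigma\le1$. We let $\sigma\to0$ by dominated convergence. \qed

\subsection{Proof of sufficiency in Theorems~\ref{thm:Wp} and~\ref{thm:cost}}\label{sec:suff}
It is enough to treat Theorem~\ref{thm:cost}, so we assume \eqref{cond:c}. Suppose first that $n^0,n^1\in\cP$ have a compactly supported coupling $\pi$, and let $C_\pi=\int c(y-x)\,d\pi$. For $s\in[0,1]$, let $\rho^s$ be the regular solution with datum
\[
\rho^s(0,z)=\varepsilon+\int\eta_\sigma\big(z-(1-s)x-sy\big)\,d\pi(x,y).
\]
Let $\psi$ be smooth with rapidly decaying gradient. Young's inequality and $H\ge0$ give
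\begin{equation}\label{eq:initial}
\begin{aligned}
\int\psi\,\partial_s\rho^s(0)&=\iint\nabla\psi(z)\cdot(y-x)\,\eta_\sigma\big(z-(1-s)x-sy\big)\,dz\,d\pi\\
&\le\int\rho^s(0)H(\nabla\psi)+C_\pi .
\end{aligned}
\end{equation}

Now fix $s$, $T>0$ and $\psi\in C_c^\infty$. Solve \eqref{eq:adjoint} with $n=\rho^s$ and $\varphi(T)=\psi$. We use \eqref{eq:pairing}, then \eqref{eq:initial} for $\varphi(0)$, and then Proposition~\ref{prop:main}. The result is
\begin{equation}\label{eq:final}
\int\psi\,\partial_s\rho^s(T)\le\int\rho^s(T)H(\nabla\psi)+C_\pi .
\end{equation}
By mollification, \eqref{eq:final} holds for every compactly supported Lipschitz $\psi$. We choose $\psi=Q_sf$. For almost every $s$,
\[
\frac{d}{ds}\int Q_sf\,\rho^s(T)=-\int H(\nabla Q_sf)\,\rho^s(T)+\int Q_sf\,\partial_s\rho^s(T)\le C_\pi .
\]
We integrate in $s$, let $\varepsilon\to0$, and then let $\sigma\to0$ using the $L^1$-contraction. This gives
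\begin{equation}\label{eq:dualbound}
\int Q_1f\;S_Tn^1-\int f\;S_Tn^0\le C_\pi .
\end{equation}

Finally, let $\pi$ be any coupling of finite cost. We apply \eqref{eq:dualbound} to its normalized restrictions to large balls. Their marginals converge in $L^1$ and their costs converge, so \eqref{eq:dualbound} holds for $\pi$. By \eqref{eq:duality}, we conclude that $\cT_c(S_Tn^0,S_Tn^1)\le\cT_c(n^0,n^1)$. \qed

\section{Optimality of the conditions}\label{sec:optimality}
We bound the cost from below by keeping a pair of Kantorovich potentials fixed. Let $n^0,n^1\in\cP$ be bounded, and let $f,g$ be smooth and constant outside a compact set. Define
\begin{equation}\label{eq:I}
I(t):=\int g\,S_tn^1-\int f\,S_tn^0 .
\end{equation}
The curves $t\mapsto(S_tn^i)^m$ are continuous in $L^1_{\rm loc}$. By the weak formulation and conservation of mass,
\begin{equation}\label{eq:Iprime}
I'(0)=\int(n^1)^m\Delta g-\int(n^0)^m\Delta f .
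\end{equation}
If $n^1$ is the image of $n^0$ under a diffeomorphism $\Phi$ with Jacobian $J>0$, this becomes
\begin{equation}\label{eq:Iprime2}
I'(0)=\int(n^0)^m\,\mathcal R,\qquad\mathcal R:=J^{-\gamma}\,(\Delta g)\circ\Phi-\Delta f .
\end{equation}
The next lemma shows that locally defined potentials are enough.

\begin{lemma}\label{lem:test}
Let $c\ge0$ be continuous, and let $\Phi:\Omega_0\to\Omega_1$ be a smooth diffeomorphism of open sets. Let $f\in C^\infty(\Omega_0)$ and $g\in C^\infty(\Omega_1)$ satisfy
\[
g(y)-f(x)\le c(y-x)\quad\text{on }\Omega_0\times\Omega_1,\qquad\text{with equality if }y=\Phi(x).
\]
Let $n^0\in\cP$ be smooth, with compact support in $\{x\in\Omega_0:\mathcal R(x)>0\}$, and let $n^1=\Phi_\#n^0$. Then $\cT_c(S_tn^0,S_tn^1)>\cT_c(n^0,n^1)$ for all small $t>0$.
\end{lemma}

\begin{proof}
Take $\chi_i\in C_c^\infty(\Omega_i;[0,1])$ equal to $1$ near the support of $n^i$. Let $\Lambda$ bound $|f|$ and $|g|$ on the supports of $\chi_0$ and $\chi_1$. Replace $f$ and $g$ by
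\[
\chi_0f+(1-\chi_0)\Lambda\qquad\text{and}\qquad\chi_1g-(1-\chi_1)\Lambda .
\]
The inequality $g(y)-f(x)\le c(y-x)$ now holds everywhere. Indeed, on the product of the two supports its left-hand side has not increased, and elsewhere it is nonpositive. Hence $I(t)\le\cT_c(S_tn^0,S_tn^1)$. On the other hand, $I(0)=\int c(\Phi(x)-x)\,n^0\ge\cT_c(n^0,n^1)$, and $I'(0)>0$ by \eqref{eq:Iprime2}.
\end{proof}

\subsection{Proof of necessity in Theorem~\ref{thm:Wp}}\mbox{}

\smallskip\noindent
\textbf{The case $1\le p<\infty$.}
Suppose that $p=1$ or that \eqref{cond:p} fails. In either case the polynomial
\begin{align*}
\mathcal Q(z)&:=(p-1)z^2+(d-1)+\gamma\,(z+d-1)\big((p-1)z+d-1\big)\\
&\phantom{:}=m(p-1)z^2+\gamma p(d-1)z+(d-1)\big(1+(d-1)\gamma\big)
\end{align*}
is negative at some $z\in\R$, which we fix. Let $\varepsilon>0$ be small and $R=1/\varepsilon$. For $r$ in a short open interval around $R$, define
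\[
\tau(r)=R+1+(1+\varepsilon z)(r-R).
\]
We take the interval so short that it lies entirely to the left of its image. Choose $f$ and $g$ such that
\[
f'(r)=(\tau(r)-r)^{p-1},\qquad g(\tau(r))=f(r)+\frac{(\tau(r)-r)^p}{p}.
\]
Then $g'(\tau(r))=f'(r)$. For fixed $r_1$, the function $r\mapsto f(r)+(\tau(r_1)-r)^p/p$ has derivative
\[
(\tau(r)-r)^{p-1}-(\tau(r_1)-r)^{p-1},
\]
so it is minimal at $r=r_1$. We regard $f$ and $g$ as radial functions on two annuli. Since $|y|-|x|\le|y-x|$, they satisfy the hypotheses of Lemma~\ref{lem:test} with $c=|\cdot|^p/p$ and $\Phi(x)=\tau(|x|)x/|x|$.

On the sphere $|x|=R$ we have $J=(1+\varepsilon z)(1+\varepsilon)^{d-1}$ and
\[
\Delta f=\varepsilon\big((p-1)z+d-1\big),\qquad(\Delta g)\circ\Phi=\varepsilon\Big(\frac{(p-1)z}{1+\varepsilon z}+\frac{d-1}{1+\varepsilon}\Big).
\]
Therefore $\mathcal R=-\varepsilon^2\mathcal Q(z)+O(\varepsilon^3)$, which is positive for small $\varepsilon$. We apply the lemma with a radial density supported close to this sphere.

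\smallskip\noindent
\textbf{The case $p=\infty$.}
Let $\Phi(x)=x+x/|x|$. Let $F:\R\to\R$ be smooth and nondecreasing, with $F'$ supported in $[1/2,3/2]$ and $F'(1)=1$. Set $f(x)=F(|x|)$ and $g(y)=F(|y|-1)$. On the unit sphere $J=2^{d-1}$ and
\[
\mathcal R=(J^{-\gamma}-1)F''(1)+(d-1)\big(\tfrac12J^{-\gamma}-1\big).
\]
Since $J^{-\gamma}\ne1$, we can choose $F''(1)$ so that $\mathcal R>0$ there.

Take $n^0$ smooth, radial and supported close to the unit sphere, and $n^1=\Phi_\#n^0$. Then $W_\infty(n^0,n^1)\le1$, $I(0)=0$ and $I'(0)>0$. Moreover, $g(y)-f(x)\le\|F'\|_\infty(|y-x|-1)_+$. So $I(t)>0$ forces $W_\infty(S_tn^0,S_tn^1)>1$. \qed

\subsection{Proof of necessity in Theorem~\ref{thm:cost}}\label{sec:necessity}
Suppose that \eqref{cond:c} fails, so that \eqref{eq:positive} fails. Then there are a smooth function $\varphi$ and a point $x_0$ with $\nabla\varphi(x_0)\ne0$ and $\Gamma(\varphi)(x_0)<0$. By the method of characteristics, the problem
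\[
\partial_s\varphi_s+H(\nabla\varphi_s)=0,\qquad\varphi_0=\varphi,
\]
has a smooth solution for small $s\ge0$ in a ball $\Omega$ around $x_0$. The characteristics are the lines $\Phi_s(x)=x+sX(x)$. Young's inequality along segments gives
\[
\varphi_s(y)-\varphi(x)\le c_s(y-x):=s\,c\big((y-x)/s\big)\qquad\text{for }x,y\in\Omega,
\]
with equality if $y=\Phi_s(x)$.

The Jacobian $J_s$ of $\Phi_s$ satisfies $\partial_sJ_s=\dv X$ at $s=0$. Comparing with \eqref{eq:Gamma}, we find
\[
\frac{d}{ds}\Big|_{s=0}J_s(x_0)^{-\gamma}\,(\Delta\varphi_s)\big(\Phi_s(x_0)\big)=-\Gamma(\varphi)(x_0)>0 .
\]
For small $s>0$, Lemma~\ref{lem:test} thus applies near $x_0$ with $f=\varphi$, $g=\varphi_s$ and $\Phi=\Phi_s$. It shows that $\cT_{c_s}$ is not contracted. The scaling \eqref{eq:scaling} turns $\cT_{c_s}$ into a multiple of $\cT_c$, so $\cT_c$ is not contracted either. \qed

\section{The weighted distance}\label{sec:weighted}
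We now take $0<a<1$ and $q=1$ in \eqref{quantity}. Let $n>0$ and $\varphi$ be smooth, and let $K=D^2\varphi$. Let a function $h$ and a vector field $X$ satisfy $\nabla h=KX$. Set
\[
\mathcal E:=\int a\,n^{a-1}h\,\Delta n^m+\int m\,n^\gamma\dv(n^aX)\,\Delta\varphi .
\]
In both applications below there are no boundary terms. With $G:=\nabla\log n$ and $Y:=X\Delta\varphi-KX$, an integration by parts in the first term gives
\[
\mathcal E=m\int n^{a+\gamma}\Big(a(1-a)h|G|^2+a\,G\cdot Y+\dv X\,\Delta\varphi\Big).
\]
We have $\dv Y=\dv X\,\Delta\varphi-\tr(K\,DX)$. Subtracting $m\int\dv(n^{a+\gamma}Y)=0$, we obtain
\begin{equation}\label{eq:E}
\mathcal E=m\int n^{a+\gamma}\Big(a(1-a)h|G|^2-\gamma\,G\cdot Y+\tr(K\,DX)\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Da}]
\emph{Sufficiency.}
Let $n$ be a regular solution, and let $\varphi$ solve \eqref{eq:adjoint} with $\varphi(T)\in C_c^\infty$. Take $h=(\sigma^2+|\nabla\varphi|^2)^{1/2}$ and $X=\nabla\varphi/h$. Then $\mathcal E=\frac d{dt}\int(n^ah-\varepsilon^a\sigma)$. Also $|X|\le1$ and $DX=h^{-1}(I-X\otimes X)K$. We use the basis of Section~\ref{sec:power}, or any orthonormal basis where $\nabla\varphi=0$, and find
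\[
|Y|^2\le\delta^2+\sum_{j\ge2}K_{1j}^2\le(d-1)\sum_{i\ge2}\sum_{j\ge1}K_{ij}^2\le(d-1)\,h\tr(K\,DX).
\]
If $(d-1)\gamma^2\le4a(1-a)$, the integrand in \eqref{eq:E} is therefore nonnegative. Letting $\sigma\to0$, we see that $\int n^a|\nabla\varphi|$ is nondecreasing.

Let $(n^s)$ satisfy \eqref{eq:Da}. We extend it by its endpoints to $s\in\R$, mollify it in $(s,x)$ and add $\varepsilon$. Let $\rho^s$ be the regular solutions with these data. By Jensen's inequality for the concave function $n\mapsto n^a$, the inequality
\[
\int\psi\,\partial_s\rho^s(t)\le D\int\rho^s(t)^a|\nabla\psi|
\]
holds at $t=0$ for all $\psi\in C_c^\infty$, hence for all rapidly decaying $\psi$. By \eqref{eq:pairing} and the monotonicity just proved, it holds at $t=T$ for all $\psi\in C_c^\infty$. We integrate in $s$, let $\varepsilon\to0$ and remove the mollification. It follows that the $L^1$-continuous curve $(S_Tn^s)$ satisfies \eqref{eq:Da} with the same constant $D$.

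\smallskip
\emph{Necessity.}
Suppose that $(d-1)\gamma^2>4a(1-a)$. Then there is a smooth, bounded, positive, radial $n^0\in\cP$ such that $\omega:=\partial_r\log n^0$ satisfies
\begin{equation}\label{eq:negative}
a(1-a)\,\omega^2-\frac{\gamma(d-1)}r\,\omega+\frac{d-1}{r^2}<0
\end{equation}
in an open annulus $A$ around the unit sphere. Let $X=x/|x|$, and let $\chi\in C_c^\infty(\R^d\setminus\{0\};[0,1])$ be radial and equal to $1$ on $A$. Let $\psi_0$ be smooth, radial, nondecreasing and nonconstant, with $\nabla\psi_0$ compactly supported in $A$. For $0\le s\le s_0$, with $s_0$ small, the equations
\[
\partial_sn^s+\dv\big(\chi\,(n^s)^aX\big)=0,\qquad\partial_s\psi_s+a\,(n^s)^{a-1}\partial_r\psi_s=0
\]
have smooth radial solutions, with $n^s>0$ and with $\partial_r\psi_s\ge0$ supported in $A$. In particular $\sD_a(n^0,n^{s_0})\le s_0$.

Define $I(t)$ by \eqref{eq:I} for the densities $n^0,n^{s_0}$ and the potentials $f=\psi_0$, $g=\psi_{s_0}$. Then
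\[
I(0)=(1-a)\int_0^{s_0}\!\!\int(n^s)^a|\nabla\psi_s|>0 .
\]
By \eqref{eq:Iprime}, $I'(0)$ is the increment of $\int(n^s)^m\Delta\psi_s$ between $s=0$ and $s=s_0$. The derivative of this integral at $s=0$ is $-\mathcal E$, computed with $n=n^0$, $\varphi=\psi_0$ and $h=\partial_r\psi_0$. For these choices, the bracket in \eqref{eq:E} is $h$ times the left-hand side of \eqref{eq:negative}. Hence $I'(0)>0$ if $s_0$ is small.

Now let a curve $(\rho^s)_{s\in[0,s_0]}$ join $S_tn^0$ to $S_tn^{s_0}$ and satisfy \eqref{eq:Da} with constant $D$. By Riemann sums and conservation of mass, we may test with $\psi_s$:
\[
I(t)\le\int_0^{s_0}\!\!\int\big(D(\rho^s)^a-a\,(n^s)^{a-1}\rho^s\big)|\nabla\psi_s|\le D^{1/(1-a)}I(0).
\]
The last step maximizes the integrand over the value of $\rho^s$. Therefore, for small $t>0$,
\[
\sD_a(S_tn^0,S_tn^{s_0})\ge s_0\big(I(t)/I(0)\big)^{1-a}>s_0 .\qedhere
\]
\end{proof}

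\section{Behaviour at large times}\label{sec:asym}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
Fix $t>0$. By \eqref{eq:scaling}, the $L^1$-convergence to the Barenblatt solution means that $S_t\eta_\sigma\to\cB(t)$ in $L^1$ as $\sigma\to0$. Theorem~\ref{thm:Wp} and the lower semicontinuity of $W_p$ give
\begin{equation}\label{eq:moment}
W_p\big(S_tn_0,\cB(t)\big)\le\liminf_{\sigma\to0}W_p(n_0,\eta_\sigma)=\Big(\int|x|^pn_0\Big)^{1/p}.
\end{equation}
Dilating by the factor $t^{-\alpha}$ proves the estimate.

For optimality, take $n_0=\eta_\sigma(\cdot-x_0)$ with $x_0\ne0$, and let $\sigma\to0$. The right-hand side of \eqref{eq:moment} tends to $|x_0|$. The lower limit of the left-hand side is at least $W_p(\cB(t,\cdot-x_0),\cB(t))$. Since $\gamma\ge-1/d$, the profile $\cB(t)$ has a finite first moment. By Jensen's inequality, this distance is at least $|x_0|$.
\end{proof}

\begin{remark}
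The change of variables $\hat n(t,x)=e^{dt}n\big(\alpha(e^{t/\alpha}-1),e^tx\big)$ turns \eqref{eq:pme} into $\partial_t\hat n=\Delta\hat n^m+\dv(x\hat n)$. So the estimate
\[
W_p(\hat n^0(t),\hat n^1(t))\le e^{-t}\,W_p(\hat n^0(0),\hat n^1(0))
\]
holds for all solutions of this Fokker--Planck equation exactly in the range of Theorem~\ref{thm:Wp}.
\end{remark}

\section{Problem posed on a closed manifold}\label{sec:mfd}
In this section, integrals, divergences and Jacobians are taken with respect to $\mu$. Smooth positive data give smooth positive solutions, and $S_t$ is the extension of this flow to $\cP$ by $L^1$-contraction. We use the cost $\mathrm{dist}(x,y)^p/p$. Duality and the properties of the Hopf--Lax formula remain valid \cite[Chapters 5 and 22]{Vi}. Identity \eqref{eq:identity} holds with $L$ in place of $\Delta$ in \eqref{eq:adjoint} and \eqref{eq:Gamma}.

\begin{proof}[Proof of Theorem~\ref{thm:mfd}]
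\emph{The pointwise condition.}
Let $H(\xi)=|\xi|^q/q$ and $\Ric_U:=\Ric+D^2U$. We keep the notation of Section~\ref{sec:power} and set $\beta:=\nabla U\cdot\nabla\varphi$, so that $L\varphi=\lambda+\delta-\beta$. Bochner's formula gives
\begin{equation}\label{eq:bochner}
\begin{aligned}
|\nabla\varphi|^{2-q}\,\Gamma(\varphi)={}&|K|^2+(q-2)|Ke|^2+\Ric_U(\nabla\varphi,\nabla\varphi)\\
&+\gamma\,L\varphi\,\big(L\varphi+(q-2)\lambda\big).
\end{aligned}
\end{equation}
We apply \eqref{eq:split}, and then \eqref{eq:square} with $h=\delta-\beta$. For fixed $\nabla\varphi$ and $\delta$, the minimum of \eqref{eq:bochner} over $K$ is
\begin{equation}\label{eq:min}
\frac{\delta^2}{d-1}-\kappa(\delta-\beta)^2+\Ric_U(\nabla\varphi,\nabla\varphi).
\end{equation}
If $(d-1)\kappa>1$, this is unbounded below in $\delta$. The same is true if $(d-1)\kappa=1$ and $\beta\ne0$. If $(d-1)\kappa<1$, its minimum over $\delta$ is
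\[
\Ric_U(\nabla\varphi,\nabla\varphi)-\frac{\kappa\,\beta^2}{1-(d-1)\kappa}.
\]
So the condition of the theorem holds if and only if $\Gamma(\varphi)\ge0$ for all smooth $\varphi$, wherever $\nabla\varphi\ne0$.

\smallskip
\emph{Sufficiency.}
Let $H_\sigma(\xi)=\big((\sigma+|\xi|^2)^{q/2}-\sigma^{q/2}\big)/q$. Up to a positive factor, the corresponding $\Gamma$ is the right-hand side of \eqref{eq:bochner} with $q$ replaced by
\[
\tilde q=2+(q-2)\frac{|\nabla\varphi|^2}{\sigma+|\nabla\varphi|^2}.
\]
Where $\nabla\varphi=0$, the unit vector $e$ is arbitrary. The exponent $\tilde q$ lies between $2$ and $q$, so $\tilde q^2/(\tilde q-1)\le q^2/(q-1)$. Hence \eqref{eq:min} is still a lower bound. Letting $\sigma\to0$ in \eqref{eq:identity}, we find that $\int n|\nabla\varphi|^q$ is nondecreasing.

It remains to replace the initial curve of Section~\ref{sec:suff}. Let $\Pi$ be a probability measure on constant-speed minimizing geodesics $\zeta:[0,1]\to M$ whose endpoints form an optimal coupling of $n^0$ and $n^1$ \cite[Chapter 7]{Vi}. Let $\nu_s$ be the law of $\zeta(s)$. For $\tau>0$, the density $\rho^s(0):=e^{\tau L}\nu_s$ is positive and smooth in $(s,x)$.

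Choose $k$ with $\Ric_U\ge-k$. Then $|\nabla e^{\tau L}\psi|\le e^{k\tau}e^{\tau L}|\nabla\psi|$ \cite[Section 3.2]{BGL}. By the inequalities of Young and Jensen,
\begin{align*}
\int\psi\,\partial_s\rho^s(0)&=\int\nabla e^{\tau L}\psi(\zeta(s))\cdot\dot\zeta(s)\,d\Pi\\
&\le\int\rho^s(0)\frac{|\nabla\psi|^q}q+\frac{e^{pk\tau}}{p}\,W_p(n^0,n^1)^p .
\end{align*}
This is the analogue of \eqref{eq:initial}. The argument leading from \eqref{eq:initial} to \eqref{eq:dualbound} now applies, with the limit $\tau\to0$ in place of $\varepsilon,\sigma\to0$. It gives the contraction.

\smallskip
\emph{Necessity.}
If the condition fails, there are $\varphi$ and $x_0$ with $\nabla\varphi(x_0)\ne0$ and $\Gamma(\varphi)(x_0)<0$. We repeat Section~\ref{sec:necessity} in a small geodesically convex ball, with $\Phi_s(x)=\exp_x(sX(x))$ and $L$ in place of $\Delta$. Lemma~\ref{lem:test} and its proof are unchanged. The cost $c_s$ is now $s^{1-p}\,\mathrm{dist}(x,y)^p/p$, which is a multiple of the original cost, so no scaling is needed. Hence $W_p$ is not contracted.
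\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} L.~Ambrosio, A.~Mondino, and G.~Savar\'e. Nonlinear diffusion equations and curvature conditions in metric measure spaces. \emph{Mem. Amer. Math. Soc.}, 262(1270), 2019.

\bibitem{AG} D.~G. Aronson and J.~Graveleau. A self-similar solution to the focusing problem for the porous medium equation. \emph{European J. Appl. Math.}, 4:65--81, 1993.

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{Be} P.~B\'enilan. \emph{Evolution equations and accretive operators}. Lecture notes, University of Kentucky, 1981.

\bibitem{BC} F.~Bolley and J.~A. Carrillo. Nonlinear diffusion: geodesic convexity is equivalent to Wasserstein contraction. \emph{Comm. Partial Differential Equations}, 39:1860--1869, 2014.

\bibitem{CGT} J.~A. Carrillo, M.~P. Gualdani, and G.~Toscani. Finite speed of propagation in porous media by mass transportation methods. \emph{C. R. Math. Acad. Sci. Paris}, 338:815--818, 2004.

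\bibitem{CLSS} J.~A. Carrillo, S.~Lisini, G.~Savar\'e, and D.~Slep\v{c}ev. Nonlinear mobility continuity equations and generalized displacement convexity. \emph{J. Funct. Anal.}, 258:1273--1309, 2010.

\bibitem{CMV} J.~A. Carrillo, R.~J. McCann, and C.~Villani. Contractions in the 2-Wasserstein length space and thermalization of granular media. \emph{Arch. Ration. Mech. Anal.}, 179:217--263, 2006.

\bibitem{CM} A.~Cialdea and V.~Maz'ya. Criteria for the $L^p$-dissipativity of systems of second order differential equations. \emph{Ric. Mat.}, 55, 2006.

\bibitem{DaSa} S.~Daneri and G.~Savar\'e. Eulerian calculus for the displacement convexity in the Wasserstein distance. \emph{SIAM J. Math. Anal.}, 40:1104--1122, 2008.

\bibitem{DS} N.~David and F.~Santambrogio. New Lipschitz estimates and long-time asymptotic behavior for porous medium and fast diffusion equations. arXiv preprint, 2023.

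\bibitem{DNS} J.~Dolbeault, B.~Nazaret, and G.~Savar\'e. A new class of transport distances between measures. \emph{Calc. Var. Partial Differential Equations}, 34:193--231, 2009.

\bibitem{Ev} L.~C. Evans. \emph{Partial Differential Equations}. American Mathematical Society, second edition, 2010.

\bibitem{Ku} K.~Kuwada. Duality on gradient estimates and Wasserstein controls. \emph{J. Funct. Anal.}, 258:3758--3774, 2010.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva. \emph{Linear and Quasilinear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{McC} R.~J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.}, 128:153--179, 1997.

\bibitem{NPS} L.~Natile, M.~A. Peletier, and G.~Savar\'e. Contraction of general transportation costs along solutions to Fokker--Planck equations with monotone drifts. \emph{J. Math. Pures Appl.}, 95:18--35, 2011.

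\bibitem{OT} S.~Ohta and A.~Takatsu. Displacement convexity of generalized relative entropies. \emph{Adv. Math.}, 228:1742--1787, 2011.

\bibitem{Ot01} F.~Otto. The geometry of dissipative evolution equations: the porous medium equation. \emph{Comm. Partial Differential Equations}, 26:101--174, 2001.

\bibitem{OW} F.~Otto and M.~Westdickenberg. Eulerian calculus for the contraction in the Wasserstein distance. \emph{SIAM J. Math. Anal.}, 37:1227--1255, 2005.

\bibitem{vRS} M.-K. von Renesse and K.-T. Sturm. Transport inequalities, gradient estimates, entropy and Ricci curvature. \emph{Comm. Pure Appl. Math.}, 58:923--940, 2005.

\bibitem{St} K.-T. Sturm. Convex functionals of probability measures and nonlinear diffusions on manifolds. \emph{J. Math. Pures Appl.}, 84:149--168, 2005.

\bibitem{SY} J.~Sun and J.~Yang. Hamilton-type gradient estimates for porous medium and fast diffusion equations on Riemannian manifolds for all exponents. arXiv:2609.31373, 2026.

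\bibitem{V05} J.~L. V\'azquez. The porous medium equation. New contractivity results. In \emph{Elliptic and Parabolic Problems}, Progr. Nonlinear Differential Equations Appl. 63, pages 433--451. Birkh\"auser, 2005.

\bibitem{V06} J.~L. V\'azquez. \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}. Oxford University Press, 2006.

\bibitem{V} J.~L. V\'azquez. \emph{The Porous Medium Equation: Mathematical Theory}. Oxford University Press, 2007.

\bibitem{Vi} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
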